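\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\RI}{\mathcal{RI}}
\newcommand{\NI}{\mathcal{NI}}
\newcommand{\bool}{\mathfrak B}
\newcommand{\bB}{\mathbf B}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\SubS}{\mathbf{SubS5}}
\newcommand{\DeV}{\mathbf{DeV}}
\newcommand{\KRTop}{\mathbf{KRTop}}

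\title{MacNeille completions of subordination pretoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini, Bezhanishvili, and Carai proved, without choice, that $\mathsf{S5}$-subordination algebras are equivalent to de Vries algebras via MacNeille completion, and dual to compact regular frames via round ideals. We extend both results from propositional to first-order logic. Boolean algebras are replaced by arbitrary boolean pretoposes, frames by Grothendieck toposes, and preframe homomorphisms by functors preserving finite limits and filtered colimits. We characterize the resulting toposes of round ideals intrinsically. They include the sheaf toposes of all compact regular frames and the classifying toposes of all classical first-order theories. We prove that each of them is presented by an essentially unique de Vries pretopos. The proofs are choice-free, and the theorem for algebras is recovered by restricting to subterminal objects.
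\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact Hausdorff space can be recovered from its frame of open sets \cite{Isb72}, and also from its boolean algebra of regular open sets with the well-inside relation \cite{deV62}. Both descriptions extend from continuous functions to closed relations. The first leads to the category $\mathsf{KRFrm^P}$ of compact regular frames and preframe homomorphisms \cite{Tow96,JKM01}. The second leads to the category $\mathsf{DeV^S}$ of de Vries algebras and compatible subordinations, a full subcategory of the category $\mathsf{SubS5^S}$ of $\mathsf{S5}$-subordination algebras \cite{ABC23}. Abbadini, Bezhanishvili, and Carai connected these three categories directly.

\begin{theorem}[{\cite[Thms.~4.13, 4.18]{ABC22}}]\label{thm:ABC}
In $\mathsf{ZF}$, the round ideal functor $\RI\colon\mathsf{SubS5^S}\to\mathsf{KRFrm^P}$ and the booleanization functor $\bool\colon\mathsf{KRFrm^P}\to\mathsf{DeV^S}$ are dual equivalences. The MacNeille completion $\NI=\bool\circ\RI$ is a quasi-inverse of the inclusion of $\mathsf{DeV^S}$ in $\mathsf{SubS5^S}$.
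\end{theorem}

Round ideal dualities are known under weaker order-theoretic hypotheses. Non-symmetric proximities are treated in \cite{JKM01} and, in a double-categorical setting, by Kurz, Moshier, and Jung \cite{KMJ26}. Marqu\`es \cite{Mar26} treats stably continuous posets. In all these results the structures are posets, so the underlying logic is propositional.

The purpose of this paper is to remove that restriction from Theorem~\ref{thm:ABC}. The first-order counterpart of a boolean algebra is a boolean pretopos, that is, the category of definable sets, with imaginaries, of a classical first-order theory \cite{MR77}. The counterpart of a frame is a Grothendieck topos. Replacing relations by set-valued functors, we obtain a bicategory $\SubS$ of \emph{$\mathsf{S5}$-subordination pretoposes} and its full sub-bicategory $\DeV$ of \emph{de Vries pretoposes}. We also introduce \emph{compact regular toposes}, by three conditions on frames of subobjects. With the functors preserving finite limits and filtered colimits, and all natural transformations, they form a $2$-category $\KRTop$.

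\begin{theorem}\label{thm:main}
The following hold in $\mathsf{ZF}$.
\begin{enumerate}
\item Round ideals and booleanization define dual biequivalences $\RI\colon\SubS\to\KRTop$ and $\bool\colon\KRTop\to\DeV$.
\item The MacNeille completion $\NI=\bool\circ\RI$ is a quasi-inverse of the inclusion of $\DeV$ in $\SubS$. An object $\bB$ is a de Vries pretopos iff there is a structure-preserving equivalence between $\bB$ and $\NI(\bB)$.
\item Restriction to subterminal objects maps these biequivalences onto the equivalences of Theorem~\ref{thm:ABC}.
\end{enumerate}
\end{theorem}
\[
\begin{tikzcd}[column sep=6ex,row sep=6ex]
& \SubS \arrow[dl,"\RI"'] \arrow[dr,shift left=1ex,"\NI"] & \\
\KRTop \arrow[rr,"\bool"] & & \DeV \arrow[ul,hookrightarrow,shift left=0.5ex]
\end{tikzcd}
\]

No hypothesis is placed on the boolean pretoposes. Thus Theorem~\ref{thm:main} covers both de Vries algebras and the completion of the algebra of formulas of a first-order theory (cf.~\cite{Mon70}). It also covers toposes that are neither localic nor coherent (Example~\ref{ex:new}).

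The main work is to find a substitute for the embedding $l\mapsto\{a\in\bool L\mid a\prec l\}$ of a compact regular frame $L$ into the ideals of its booleanization \cite{Bez12}. Its direct analogue in a topos need not preserve equalizers, because diagonals need not be complemented. We repair this by gluing along maps whose kernel pair contains the closure of the diagonal.

Several of the ideas we use have precedents. Round ideals appear as coalgebras in the theory of continuous categories of Johnstone and Joyal \cite{JJ82}, where, unlike here, the comonad is idempotent. Covers of a topos built from double negation go back to Johnstone's Gleason cover \cite{Joh80}. Compactness and separation of toposes are studied by Moerdijk and Vermeulen \cite{MV00} and Henry \cite{Hen15}; our toposes need not be separated in their sense. For first-order logic with type spaces that are not zero-dimensional, see van Gool and Marqu\`es \cite{GM24}. Our treatment of morphisms is an instance of the calculus of bimodules \cite{Woo85}.

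Section~\ref{sec:prelim} collects the background and defines subordinations between pretoposes. Section~\ref{sec:KR} introduces compact regular toposes, and Section~\ref{sec:RI} shows that round ideals form such a topos. In Section~\ref{sec:NI} we construct the MacNeille completion and prove parts (1) and (2) of Theorem~\ref{thm:main}. Part (3) is proved in Section~\ref{sec:trunc}.

\section{Preliminaries}\label{sec:prelim}

In a frame, $\neg U$ is the pseudocomplement of $U$. We write $U\prec V$ if $\neg U\vee V=1$, and $U\ll V$ if every directed set with join above $V$ has a member above $U$. The frame is \emph{regular} (resp.\ \emph{continuous}) if each $V$ is the join of the $U\prec V$ (resp.\ $U\ll V$), and \emph{compact} if $1\ll1$. In a regular frame $\ll$ implies $\prec$, and in a compact regular frame the two relations coincide. In any frame,
\begin{equation}\label{eq:mix}
U\ll V \text{ and } X\prec Y \quad\Longrightarrow\quad U\wedge X\ll V\wedge Y.
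\end{equation}
Indeed, if $D$ is directed and $V\wedge Y\le\bigvee D$, then $V\le\neg X\vee\bigvee D$. Hence $U\le\neg X\vee d$ for some $d\in D$, and so $U\wedge X\le d$.

We recall the notions in Theorem~\ref{thm:ABC}. A relation $T$ between boolean algebras is a \emph{subordination} if each $T^{-1}[b]$ is an ideal and each $T[a]$ is a filter. An \emph{$\mathsf{S5}$-subordination algebra} is a boolean algebra $B$ with a subordination $S$ on it such that $a\mathrel Sb$ implies $a\le b$, $\neg b\mathrel S\neg a$, and $a\mathrel Sc\mathrel Sb$ for some $c$. It is a \emph{de Vries algebra} if $B$ is complete and $b=\bigvee S^{-1}[b]$ for all $b$. A subordination $T$ is \emph{compatible} if $S_2\circ T=T=T\circ S_1$. The frame $\RI(B,S)$ consists of the ideals $I$ with $I=S^{-1}[I]$, and $\RI(T)=T^{-1}[-]$. The \emph{booleanization} of a frame $L$ is $\bool L=\{a\mid a=\neg\neg a\}$, equipped with $\prec$. For a preframe homomorphism $h$, the relation $\bool(h)$ is given by $a\prec h(b)$.

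We work in $\mathsf{ZF}$, and statements about large categories are understood as schemata. A \emph{topos} is a Grothendieck topos given with a small site, so that its limits and colimits are specified. A family of maps \emph{covers} its common codomain if it is jointly epic. A functor is \emph{lex} if it preserves finite limits and \emph{finitary} if it preserves filtered colimits. Between frames, the finitary lex functors are the preframe homomorphisms.

The subobjects of an object $A$ form a frame $\Sub(A)$, and $A$ is \emph{decidable} if its diagonal $\Delta_A$ is complemented. Whether $U\ll V$ holds depends only on the inclusion $U\to V$. Inverse images $f^{-1}$ preserve joins and pseudocomplements. Hence they preserve $\prec$, and direct images $f[-]$ preserve $\ll$.

A \emph{boolean pretopos} is a small pretopos $\B$ in which every subobject has a complement. We write $\I(\B)$ for the topos of sheaves on $\B$ with respect to finite covers, and identify objects of $\B$ with representable sheaves. This topos plays the role of the frame of ideals. We use the following standard facts (see \cite[Secs.~A4.2, A4.5, C2.2, C2.3, D3.3]{Joh02}).

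\begin{enumerate}[label=(F\arabic*)]
\item A lex functor between toposes that preserves covers is an inverse image functor.
\item The coalgebras of a lex comonad on a topos form a cocomplete elementary topos, and the forgetful functor is a conservative inverse image functor. Conversely, if $p$ is a \emph{surjection}, meaning that $p^*$ is conservative, then $p^*$ is comonadic.
\item The subtopos $j\colon\E_{\neg\neg}\to\E$ is the unique boolean subtopos with $j_*0=0$. The frame $\Sub(j^*A)$ is the booleanization of $\Sub(A)$. In particular, $j^*U\le j^*V$ iff $U\le\neg\neg V$.
\item The embedding $\B\to\I(\B)$ preserves the pretopos structure. For $b\in\B$, the functor $\Hom(b,-)$ is finitary, and $\Sub(b)$ is the frame of ideals of the boolean algebra $\Sub_\B(b)$. Each $X\in\I(\B)$ is the directed union of its compact subobjects, which are the images of the maps $b\to X$ with $b\in\B$.
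\end{enumerate}

Unlike a boolean algebra, $\B$ need not be closed under finite colimits in $\I(\B)$, since the transitive closure of a definable relation need not be definable. Let $\B^+$ be the closure of $\B$ under finite colimits. Its objects are finitely presentable and generate. Therefore $\I(\B)$ is equivalent to the category of flat presheaves on $\B^+$, where a set-valued functor is \emph{flat} if it is a filtered colimit of representables. Flat functors take the place of ideals and filters.

\begin{definition}
A \emph{subordination} $T\colon\A\to\B$ between boolean pretoposes is a functor $T\colon(\A^+)^{\mathrm{op}}\times\B^+\to\Set$ that is flat in each variable. Define $\Box_T\colon\I(\B)\to\I(\A)$ by
\[
\Box_TX=\colim_{c\to X,\ c\in\B^+}T(-,c).
\]
\end{definition}

\begin{lemma}\label{lem:box}
The assignment $T\mapsto\Box_T$ is an equivalence between subordinations $\A\to\B$ and finitary lex functors $\I(\B)\to\I(\A)$.
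\end{lemma}

\begin{proof}
A finitary functor $F$ is the left Kan extension of its restriction to $\B^+$, and so corresponds to the functor $T(a,c)=\Hom(a,Fc)$, which is flat in $a$. It remains to show that $F$ is lex iff each $T(a,-)$ is flat. If $T(a,-)$ is flat, then $\Hom(a,F-)$ is a filtered colimit of functors $\Hom(c,-)$, hence is lex. Conversely, let $F$ be lex. A finite diagram of pairs $(c_i,t_i\in T(a,c_i))$ determines a map $a\to F(\lim c_i)$. This map factors through $Fc$ for some $c\to\lim c_i$ with $c\in\B^+$, which gives a cone on the diagram. Thus $T(a,-)$ is flat.
\end{proof}

\section{Compact regular toposes}\label{sec:KR}

We cannot ask that every $\Sub(A)$ be regular, since the \'etale space of a sheaf on $[0,1]$ need not be Hausdorff. Instead we ask that points which cannot be separated be identified by a further map.

\begin{definition}
A map $f\colon C\to A$ in a topos is \emph{Hausdorff} if $\Delta_C\prec C\times_AC$ in $\Sub(C\times C)$. It is \emph{separating} if it is Hausdorff and, in $\Sub(C)$,
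\[
U\ll V\quad\Longrightarrow\quad U\prec f^{-1}f[V].
\]
\end{definition}

\begin{lemma}\label{lem:ideal}
Both classes of maps are closed under composition with arbitrary maps on either side. A product of two Hausdorff maps is Hausdorff.
\end{lemma}

\begin{proof}
Postcomposition only enlarges $C\times_AC$ and $f^{-1}f[V]$. Let $h\colon D\to C$. If $f$ is Hausdorff, pulling back along $h\times h$ gives $\Delta_D\le D\times_CD\prec D\times_AD$. If $f$ is separating and $U\ll V$ in $\Sub(D)$, then $h[U]\ll h[V]$, so $U\le h^{-1}h[U]\prec(fh)^{-1}(fh)[V]$. The last assertion holds because $\prec$ is preserved by inverse images and binary meets.
\end{proof}

\begin{definition}
A topos is \emph{compact regular}\footnote{The word ``regular'' is used as for frames, and is unrelated to regular logic.} if it satisfies:
\begin{enumerate}[label=(K\arabic*)]
\item every frame $\Sub(A)$ is continuous;
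\item $1\ll1$, and $U\ll A$ and $U'\ll A'$ imply $U\times U'\ll A\times A'$;
\item every object is covered by separating maps.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:ideal}, in (K3) we may take the family of all separating maps whose domains lie in a fixed generating set. Thus no covers need to be chosen.

\begin{lemma}\label{lem:criterion}
Suppose that $1\ll1$ in $\E$, and that $\E$ is generated by a set of decidable objects whose frames of subobjects are continuous and regular. If the product condition in \textup{(K2)} holds for these generators, then $\E$ is compact regular.
\end{lemma}

\begin{proof}
The identity of each generator is separating, which gives (K3). Since images preserve $\ll$, we get (K1). Moreover, each $U\ll A$ lies in a finite union of images $f_i[U_i]$, where $f_i\colon C_i\to A$ is defined on a generator and $U_i\ll C_i$. This reduces (K2) to the generators.
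\end{proof}

\begin{proposition}\label{prop:examples}
\mbox{}
\begin{enumerate}
\item In a compact regular topos, $\Sub(1)$ is a compact regular frame.
\item For a frame $L$, the topos $\Sh(L)$ is compact regular iff $L$ is.
\item The coherent topos of sheaves on a small pretopos is compact regular iff the pretopos is boolean.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). By (K1) and (K2), it suffices to show that $U\ll V\le1$ implies $U\prec V$. Let $C\to1$ be separating and $C_0\ll C$. Then $U\times C_0\ll V\times C$, so $U\times C_0\prec V\times C$ in $\Sub(C)$. Restricting to $C_0$ shows that $C_0\to1$ factors through $\neg U\vee V$. These maps cover $1$.

(2). One direction is (1). For the other, apply Lemma~\ref{lem:criterion} to the subterminal objects, using that $\ll$ and $\prec$ coincide in $L$.

(3). If the pretopos is boolean, apply Lemma~\ref{lem:criterion} to its objects, using (F4). Conversely, let $U\le A$ be a subobject in the pretopos. Cover $A$ by separating maps $f\colon C\to A$ with $C$ in the pretopos. Each $f^{-1}U$ is compact, so $f^{-1}U\prec f^{-1}U$. Thus $U$ is complemented on a cover, and hence complemented.
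\end{proof}

\begin{example}\label{ex:new}
\mbox{}
\begin{enumerate}
\item Let a finite group $G$ act on a compact Hausdorff space $X$. The topos of equivariant sheaves is generated by the decidable objects $G\times V$ with $V\subseteq X$ open. The frame $\Sub(G\times V)$ is the frame of opens of $V$, and $(G\times V)\times(G\times V')\cong\coprod_{g\in G}G\times(V\cap gV')$. By Lemma~\ref{lem:criterion}, the topos is compact regular.

\item Consider the site whose objects are the pairs $(n,V)$ with $V\subseteq[0,1]^n$ open. A map $(n,V)\to(m,W)$ is an injection $m\to n$ whose associated coordinate projection sends $V$ into $W$. A family covers if the projections are jointly surjective. The representables are decidable because all maps of the site are epic. A closed sieve on $(n,V)$ is determined by the union of its images, so $\Sub(n,V)$ is the frame of opens of $V$. The product of $(n,V)$ and $(m,W)$ is the sum, over the partial bijections between $n$ and $m$, of the corresponding fiber products of $V$ and $W$. Lemma~\ref{lem:criterion} again applies. This topos has only two subterminal objects, yet it has an object whose subobjects are the opens of $[0,1]$. Hence it is neither localic nor coherent.
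\end{enumerate}
\end{example}

\section{Round ideals of $\mathsf{S5}$-subordination pretoposes}\label{sec:RI}

\begin{definition}
An \emph{$\mathsf{S5}$-subordination pretopos} $\bB=(\B,S)$ consists of a boolean pretopos $\B$, a subordination $S\colon\B\to\B$, and natural transformations $\varepsilon\colon\Box\to1$ and $\delta\colon\Box\to\Box\Box$, where $\Box=\Box_S$, such that:
\begin{enumerate}[label=(A\arabic*)]
\item $(\Box,\varepsilon,\delta)$ is a comonad;
\item for each $c\in\B^+$, the maps $\Box b\to\Box c$ induced by the maps $b\to c$ with $b\in\B$ cover $\Box c$;
\item for each $c\in\B^+$, the operator $\iota u=\delta_c^{-1}(\Box u)$ on $\Sub(\Box c)$ satisfies $\iota(u\vee\iota v)=\iota u\vee\iota v$.
\end{enumerate}
A \emph{round ideal} of $\bB$ is a $\Box$-coalgebra, and $\RI(\bB)$ is the category of round ideals.
\end{definition}

Axiom (A1) expresses reflexivity and interpolation, and (A3) is the modal axiom that distinguishes $\mathsf{S5}$ from $\mathsf{S4}$. Axiom (A2) is vacuous when $\B^+=\B$. By Lemma~\ref{lem:approx} below, it ensures that $S$ is determined by its restriction to $\B$.

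\begin{definition}
Let $p\colon\I(\B)\to\E$ be a geometric morphism with unit $\eta$.
\begin{enumerate}
\item A map $g$ of $\E$ is \emph{$p$-small} if $p^*g$ factors through an object of $\B$. We call $p$ \emph{approximating} if every object of $\E$ is covered by $p$-small maps.
\item For $A\in\E$ and $u\le p^*A$, let $\forall_Au=\eta_A^{-1}(p_*u)$. As usual, $p$ is \emph{closed} if for all $A$, all $u\le p^*A$, and all $V\le A$,
\begin{equation}\label{eq:closed}
\forall_A(u\vee p^*V)=\forall_Au\vee V.
\end{equation}
\end{enumerate}
\end{definition}

The map $\forall_A$ is right adjoint to $p^*\colon\Sub(A)\to\Sub(p^*A)$ and commutes with pullback along maps $A'\to A$. Consequently, \eqref{eq:closed} passes from an object to its subobjects, and from the domains of a cover to its codomain.

\begin{lemma}\label{lem:approx}
A geometric morphism $p\colon\I(\B)\to\E$ is approximating iff, for each $X\in\I(\B)$, the maps $p_*b\to p_*X$ induced by the maps $b\to X$ with $b\in\B$ cover $p_*X$. In this case
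\begin{equation}\label{eq:kan}
p_*X\cong\colim_{b\to X,\ b\in\B}p_*b,
\end{equation}
and $p_*$ is finitary.
\end{lemma}

\begin{proof}
If $g\colon C\to p_*X$ is $p$-small, its transpose factors as $p^*C\to b\to X$, so $g$ factors through $p_*b\to p_*X$. This proves one implication. For the other, pull back the cover $p_*b\to p_*p^*A$ along $\eta_A$. We obtain a cover of $A$ by maps $g\colon C\to A$, and transposing the pullback square shows that $p^*g$ factors through $b$.

Suppose these conditions hold. The pullback of $p_*b$ and $p_*b'$ over $p_*X$ is $p_*(b\times_Xb')$, which is covered by the objects $p_*b''$ with $b''\to b\times_Xb'$. Hence every cocone on the diagram in \eqref{eq:kan} is a matching family for the cover of $p_*X$. This proves \eqref{eq:kan}. Its right-hand side is the coend $\int^bX(b)\cdot p_*b$, which is finitary in $X$ by (F4).
\end{proof}

\begin{theorem}\label{thm:RI}
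Let $\bB$ be an $\mathsf{S5}$-subordination pretopos. Then $\RI(\bB)$ is a compact regular topos, and the forgetful functor is the inverse image of a closed approximating surjection $p\colon\I(\B)\to\RI(\bB)$.
\end{theorem}

\begin{proof}
By (F2), $\RI(\bB)$ is a cocomplete elementary topos, and $p$ is a surjection with $p^*p_*=\Box$. Every $X$ is a filtered colimit of objects of $\B^+$. Since $\Box$ is finitary and $p^*$ reflects covers, (A2) shows that the maps $p_*b\to p_*X$ cover. Pulling back along the monomorphism $\eta_A$, we see that each round ideal $A$ is covered by subobjects of the objects $p_*b$. These form a generating set, so $\RI(\bB)$ is a Grothendieck topos. By Lemma~\ref{lem:approx}, $p$ is approximating and $p_*$ is finitary.

For $A=p_*c$ we have $p^*\forall_A=\iota$ and $\iota p^*V=p^*V$. Thus (A3) is precisely \eqref{eq:closed} for the objects $p_*c$. Since their subobjects generate, $p$ is closed. It follows that for $U,V\le A$,
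\begin{equation}\label{eq:between}
p^*U\le d\le p^*V\text{ with $d$ complemented in $p^*A$}\quad\Longrightarrow\quad U\prec V.
\end{equation}
Indeed, $A=\forall_A(\neg d\vee p^*V)=\forall_A\neg d\vee V$, and $\forall_A\neg d$ is disjoint from $U$.

Since $p_*$ is finitary, $\forall_A$ preserves directed joins. Therefore $V=\forall_Ap^*V$ is the directed join of the subobjects $\forall_Ae$ with $e\le p^*V$ compact. As $p^*$ is a frame embedding on subobjects, this gives
\begin{equation}\label{eq:waybelow}
U\ll V\iff p^*U\le e\le p^*V\text{ for some compact }e.
\end{equation}
In particular each such $\forall_Ae$ is way below $V$, which proves (K1). Compact objects of $\I(\B)$ are closed under finite products, so \eqref{eq:waybelow} also proves (K2).

For (K3) we show that every $p$-small map $f\colon C\to A$ is separating. Let $p^*f$ factor through $w\colon p^*C\to b$ with $b\in\B$. Since $b$ is decidable, the kernel pair of $w$ is complemented. It lies between $p^*\Delta_C$ and $p^*(C\times_AC)$, so $f$ is Hausdorff by \eqref{eq:between}. Now let $U\ll V$ in $\Sub(C)$, and take $e$ as in \eqref{eq:waybelow}. The image $w[e]$ is a compact subobject of $b$, hence complemented, and
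\[
p^*U\le w^{-1}w[e]\le p^*(f^{-1}f[V]).
\]
By \eqref{eq:between}, $U\prec f^{-1}f[V]$.
\end{proof}

We will use the following converse to produce subordinations.

\begin{proposition}\label{prop:converse}
Let $\E$ be compact regular and $p\colon\I(\B)\to\E$ an approximating surjection. Then the comonad $p^*p_*$ makes $\B$ into an $\mathsf{S5}$-subordination pretopos $\bB$, and the comparison functor $\E\to\RI(\bB)$ is an equivalence.
\end{proposition}

\begin{proof}
By (F2) and Lemmas~\ref{lem:box} and~\ref{lem:approx}, only (A3) needs proof. It suffices to show that $p$ is closed. The inequality $\ge$ in \eqref{eq:closed} always holds. For the other one, we replace $A$ by the left-hand side. We may thus assume that $u\vee p^*V=p^*A$, and must show that $\forall_Au\vee V=A$.

The object $A$ is covered by composites $D\xrightarrow gC\xrightarrow fA$ with $f$ separating and $g$ $p$-small. By (K1),
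\[
p^*C=(p^*f)^{-1}u\vee\bigvee\{p^*W\mid W\ll f^{-1}V\}.
\]
Since $p^*g$ factors through a compact object, its image lies in $(p^*f)^{-1}u\vee p^*W$ for one such $W$. Hence $fg$ maps $g^{-1}(\neg W)$ into $\forall_Au$. Since $f$ is separating, $\neg W\vee f^{-1}V=C$. Thus $fg$ factors through $\forall_Au\vee V$.
\end{proof}

\begin{example}
Neither (A2) nor (A3) can be omitted from Theorem~\ref{thm:RI}. For (A3), take the continuous bijection from the discrete two-point space to the Sierpi\'nski space.

For (A2), let $\B$ be the pretopos of the theory of $(\mathbb Z,x\mapsto x+1)$, and let $c\in\B^+$ be the coequalizer of the identity and the successor map. This inhabited object is classified by a geometric morphism $p$ to the topos $\E$ of set-valued functors on nonempty finite sets. Writing $G^n$ for the functor represented by $n$, we have $p^*G^n=c^n$. Each $c^n$ is finitely presentable, so $p_*$ is finitary.

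The subobjects of $c^n$ are the open sets of $n$-types that are invariant under shifting each coordinate. By quantifier elimination, they correspond to the sets of partitions of $n$ closed under coarsening. So do the subobjects of $G^n$. Hence $p^*$ is bijective on subobjects of the generators, $p$ is a closed surjection, and $p^*p_*$ satisfies (A1) and (A3). However, every cover of $G$ contains a split epimorphism, so (K3) would make $G$ decidable. This is impossible, since $\Sub(G^2)$ is the chain $0<\Delta_G<G^2$.
\end{example}

We turn to morphisms. In the present setting compatibility is structure rather than a property.

\begin{definition}
A \emph{compatible subordination} $T\colon\bB_1\to\bB_2$ is a subordination $\B_1\to\B_2$ with counital and coassociative coactions
\[
\lambda\colon\Box_T\to\Box_1\Box_T,\qquad\rho\colon\Box_T\to\Box_T\Box_2
\]
that commute with each other. A $2$-cell is a natural transformation respecting both coactions. The composite of $T$ with $T'\colon\bB_2\to\bB_3$ is given by the equalizer of
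\[
\rho\Box_{T'},\ \Box_T\lambda'\colon\ \Box_T\Box_{T'}\rightrightarrows\Box_T\Box_2\Box_{T'},
\]
and the identity on $(\B,S)$ is $S$. We denote the resulting bicategory by $\SubS$.
\end{definition}

This is the usual bicategory of bicomodules. It is well defined because finitary lex functors are closed under equalizers, and composition with such a functor on either side preserves equalizers.

\begin{proposition}\label{prop:morphisms}
Let $p_i\colon\I(\B_i)\to\RI(\bB_i)$ be as in Theorem~\ref{thm:RI}. Then $F\mapsto p_1^*Fp_{2*}$ is an equivalence from the category of finitary lex functors $\RI(\bB_2)\to\RI(\bB_1)$ to the category of compatible subordinations $\bB_1\to\bB_2$. The inverse equivalences make $\RI\colon\SubS\to\KRTop$ a contravariant pseudofunctor.
\end{proposition}

\begin{proof}
The coactions on $p_1^*Fp_{2*}$ are given by the units of $p_1$ and $p_2$. Conversely, let $T$ be compatible. The coaction $\lambda$ lifts $\Box_T$ to a finitary lex functor $G\colon\I(\B_2)\to\RI(\bB_1)$, and $\rho$ lifts to a transformation $G\to G\Box_2$. Let $\RI(T)A$ be the equalizer of
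\[
\rho_{p_2^*A},\ Gp_2^*\eta_A\colon\ Gp_2^*A\rightrightarrows G\Box_2p_2^*A.
\]
This functor is finitary and lex.

For $A=p_{2*}X$, the fork $GX\to G\Box_2X\rightrightarrows G\Box_2\Box_2X$ is split by the counit. Thus $\RI(T)p_{2*}\cong G$, compatibly with the coactions. On the other hand, put $M=p_{2*}p_2^*$. By comonadicity, $A\to MA\rightrightarrows MMA$ is an equalizer. If $G=Fp_{2*}$, applying $F$ to it gives $\RI(T)\cong F$.

The identity functor corresponds to $S$. For composable $F$ and $F'$, the same equalizer exhibits $p_1^*FF'p_{3*}$ as the equalizer of
\[
p_1^*FMF'p_{3*}\rightrightarrows p_1^*FMMF'p_{3*},
\]
which is the composite of the corresponding subordinations. All these comparisons are given by inserting units, so they are coherent by naturality.
\end{proof}

\section{MacNeille completions of $\mathsf{S5}$-subordination pretoposes}\label{sec:NI}

\begin{definition}
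An $\mathsf{S5}$-subordination pretopos is a \emph{de Vries pretopos} if for every $b\in\B$:
\begin{enumerate}[label=(D\arabic*)]
\item the boolean algebra $\Sub_\B(b)$ is complete;
\item $\varepsilon_b\colon\Box b\to b$ becomes invertible in $\I(\B)_{\neg\neg}$;
\item in $\I(\B)$, the object $b$ is a subquotient of a round ideal.
\end{enumerate}
We let $\DeV$ be the corresponding full sub-bicategory of $\SubS$.
\end{definition}

Axiom (D2) corresponds to $b=\bigvee S^{-1}[b]$. The counterpart of (D3) for algebras is automatic, since $b\le1$.

Fix a compact regular topos $\E$, and let $j\colon\E_{\neg\neg}\to\E$ be the inclusion. Closing up its site, we obtain a small generating full subcategory $\Cc$ that contains $1$ and is closed, up to isomorphism, under finite products, finite coproducts, and subobjects.

Let $\B_\E$ be the full subcategory of $\E_{\neg\neg}$ consisting of the subquotients of the objects $j^*U$, where $U\ll A$ in $\E$. Such a $U$ is a subquotient of an object of $\Cc$. We may therefore make $\B_\E$ small by keeping only the specified quotients of subobjects of the objects $j^*C$ with $C\in\Cc$.

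\begin{lemma}\label{lem:BE}
$\B_\E$ is a boolean pretopos satisfying \textup{(D1)}. Its inclusion in $\E_{\neg\neg}$ induces a geometric morphism $k\colon\E_{\neg\neg}\to\I(\B_\E)$ that identifies $\E_{\neg\neg}$ with $\I(\B_\E)_{\neg\neg}$.
\end{lemma}

\begin{proof}
In the boolean topos $\E_{\neg\neg}$, the subcategory $\B_\E$ is closed under subobjects, quotients, and finite coproducts. By (K2) it is closed under finite products. This proves the first assertion. By (K1), $\B_\E$ generates $\E_{\neg\neg}$, so the restricted Yoneda functor $k_*$ is full and faithful. Since $k_*0=0$, (F3) applies.
\end{proof}

Our task is to construct an approximating surjection $q\colon\I(\B_\E)\to\E$. As a first approximation to $q^*$, for $A\in\E$ and $b\in\B_\E$ put
\[
\Lambda A(b)=\{x\colon b\to j^*A\mid x\text{ factors through $j^*U$ for some }U\ll A\}.
\]
This is a directed union of representables, hence a sheaf. Since images preserve $\ll$, we obtain a functor $\Lambda\colon\E\to\I(\B_\E)$. We abbreviate $(\Lambda f)(x)$ to $fx$.

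\begin{lemma}\label{lem:Lambda}
\mbox{}
\begin{enumerate}
\item $\Lambda$ preserves monomorphisms, finite products, and covers.
\item Let $f\colon C\to A$ be Hausdorff. For $i=1,2$, let $g_i\colon V_i\to C$ and $x_i\in\Lambda V_i(b)$. If $g_1x_1=g_2x_2$, then $(x_1,x_2)\in\Lambda(V_1\times_AV_2)(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Monomorphisms are preserved because $j^*$ preserves them, and finite products are preserved by (K2). Let the maps $f_i\colon C_i\to A$ cover, and let $x\colon b\to j^*U$ with $U\ll A$. By (K1), $U$ lies in a finite union of images $f_i[U_i]$ with $U_i\ll C_i$. The finitely many objects $b\times_{j^*A}j^*U_i$ belong to $\B_\E$ and cover $b$. On each of them $x$ lifts to $\Lambda C_i$.

(2). Let $x_i$ factor through $j^*U_i$ with $U_i\ll V_i$. Then $(x_1,x_2)$ factors through $j^*(U_1\times_CU_2)$. In $\Sub(V_1\times V_2)$ we have $U_1\times U_2\ll V_1\times V_2$ by (K2), and $V_1\times_CV_2\prec V_1\times_AV_2$ because $f$ is Hausdorff. By \eqref{eq:mix}, $U_1\times_CU_2\ll V_1\times_AV_2$.
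\end{proof}

For $A\in\E$ and $b\in\B_\E$, consider the pairs $(f,x)$ in which $f\colon C\to A$ is Hausdorff, $C\in\Cc$, and $x\in\Lambda C(b)$. Put
\[
(f,x)\sim(f',x')\iff(x,x')\in\Lambda(C\times_AC')(b).
\]
This relation is symmetric, and the diagonal $C\to C\times_AC$ shows that it is reflexive. Suppose that $(f,x)\sim(f',x')\sim(f'',x'')$. Applying Lemma~\ref{lem:Lambda}(2) to $f'$ gives
\[
(x,x',x',x'')\in\Lambda(C\times_AC'\times_AC'\times_AC'')(b),
\]
and projecting gives $(f,x)\sim(f'',x'')$. So $\sim$ is an equivalence relation.

Let $PA(b)$ be the set of equivalence classes $[f,x]$. Postcomposition makes $P$ a functor from $\E$ to presheaves on $\B_\E$. For $h\colon D\to C$ in $\Cc$ and $x\in\Lambda D(b)$, the graph $D\to D\times_AC$ shows that
\begin{equation}\label{eq:slide}
[fh,x]=[f,hx].
\end{equation}
We let $q^*A$ be the sheafification of $PA$.

\begin{proposition}\label{prop:q}
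$q^*$ is the inverse image of a geometric morphism $q\colon\I(\B_\E)\to\E$.
\end{proposition}

\begin{proof}
We use (F1). The identity of $1$ is Hausdorff and $\Lambda$ preserves finite products, so $P1=1$.

Let $A_0=A_1\times_AA_2$. We show that $PA_0\to PA_1\times_{PA}PA_2$ is bijective. Suppose that $[f_1,x_1]$ and $[f_2,x_2]$ have the same image in $PA$. Then $(x_1,x_2)\in\Lambda(C_1\times_AC_2)$. The induced map $f\colon C_1\times_AC_2\to A_0$ has the same kernel pair as a restriction of $f_1\times f_2$, so it is Hausdorff by Lemma~\ref{lem:ideal}. By \eqref{eq:slide}, $[f,(x_1,x_2)]$ is a preimage of the given pair.

Next let $[f,x],[f',x']\in PA_0$ have the same images in $PA_1$ and $PA_2$. Put $V_i=C\times_{A_i}C'$, so that $(x,x')$ lies in both $\Lambda V_1$ and $\Lambda V_2$. Applying Lemma~\ref{lem:Lambda}(2) to the Hausdorff map $f\times f'$ gives
\[
\bigl((x,x'),(x,x')\bigr)\in\Lambda(V_1\times_{A_0\times A_0}V_2).
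\]
Since $V_2$ is an inverse image under $f\times f'$, the first projection of this pullback lands in $V_1\wedge V_2=C\times_{A_0}C'$. Hence $[f,x]=[f',x']$. Thus $P$ is lex, and so is $q^*$.

Finally, let the maps $g_i\colon A_i\to A$ cover, and let $[f,x]\in PA(b)$. As $f'\colon C'\to A_i$ ranges over all Hausdorff maps from objects of $\Cc$ to the $A_i$, the objects $C\times_AC'$ cover $C$. By Lemma~\ref{lem:Lambda}(1), $x$ lifts locally to some $(x,x')\in\Lambda(C\times_AC')$. There we have $[f,x]=[g_if',x']$. Thus $q^*$ preserves covers.
\end{proof}

\begin{lemma}\label{lem:q}
\mbox{}
\begin{enumerate}
\item $q$ is an approximating surjection.
\item $qk\cong j$.
\item Every object of $\B_\E$ is a subquotient of some $q^*A$.
\item If $V\le1$, then $q^*V=\Lambda V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sending $[f,x]$ to $fx$ defines a natural map $\alpha_A\colon q^*A\to\Lambda A$. For a Hausdorff map $f\colon C\to A$ with $C\in\Cc$, define $\beta_f\colon\Lambda C\to q^*A$ by $x\mapsto[f,x]$. The maps $\beta_f$ cover $q^*A$. Using \eqref{eq:slide}, we have
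\[
\alpha_A\beta_f=\Lambda f\qquad\text{and}\qquad\beta_f\alpha_C=q^*f.
\]
Moreover, for $V\le A$,
\begin{equation}\label{eq:sub}
\beta_f^{-1}(q^*V)=\Lambda(f^{-1}V).
\end{equation}
The inclusion $\supseteq$ follows from \eqref{eq:slide}. For $\subseteq$, if $[f,x]$ lies in $q^*V$, then locally $(f,x)\sim(f',x')$ for some $f'$ that factors through $V$. The projection $C\times_AC'\to C$ then factors through $f^{-1}V$. So $x$ lies locally, and hence globally, in the sheaf $\Lambda(f^{-1}V)$.

(1). If $U\ll C$, then $\Lambda U\to\Lambda C$ factors through the representable $j^*U$. Since $q^*(f|_U)$ is the composite $q^*U\to\Lambda U\to\Lambda C\to q^*A$, the map $f|_U$ is $q$-small. These maps cover $A$ by (K1) and (K3), so $q$ is approximating.

Suppose that $V\le A$ and $q^*V=q^*A$. Let $f\colon C\to A$ be separating with $C\in\Cc$, and let $U\ll C$. By \eqref{eq:sub}, $\Lambda C=\Lambda(f^{-1}V)$. Hence $j^*U\le j^*W$ for some $W\ll f^{-1}V$. Since $f$ is separating, $W\prec f^{-1}V$, and so $U\le\neg\neg W\le f^{-1}V$. It follows that $V=A$. Applying this to the image of a map and to the diagonal of its kernel pair, we conclude that $q^*$ is conservative.

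(2). By (K1), $k^*\Lambda A\cong\bigvee_{U\ll A}j^*U=j^*A$, naturally in $A$. By the definition of $\sim$, the maps $k^*\beta_f\colon j^*C\to k^*q^*A$ agree on the objects $j^*(C\times_AC')$. They therefore glue to an epimorphism $\sigma\colon j^*A\to k^*q^*A$. From $\alpha_A\beta_f=\Lambda f$ we get $k^*\alpha_A\circ\sigma=1$. Thus $k^*\alpha$ is a natural isomorphism.

(3). Each object of $\B_\E$ is a subquotient of some $j^*U\le\Lambda A$. The map $\alpha_A$ is epic because the maps $\Lambda f$ cover $\Lambda A$.

(4). Take $f$ to be the identity of $1$ in \eqref{eq:sub}.
\end{proof}

\begin{definition}
The \emph{booleanization} $\bool(\E)$ is the pretopos $\B_\E$ equipped with the comonad $q^*q_*$. For a finitary lex functor $F\colon\E_2\to\E_1$, we let $\bool(F)$ be the compatible subordination given by $q_1^*Fq_{2*}$. The \emph{MacNeille completion} of $\bB$ is $\NI(\bB)=\bool(\RI(\bB))$.
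\end{definition}

\begin{theorem}\label{thm:equiv}
For each compact regular topos $\E$, the booleanization $\bool(\E)$ is a de Vries pretopos and $\RI(\bool(\E))\simeq\E$. The pseudofunctors $\RI\colon\SubS\to\KRTop$ and $\bool\colon\KRTop\to\DeV$ are dual biequivalences, and $\NI$ is a quasi-inverse of the inclusion of $\DeV$ in $\SubS$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:q}(1) and Proposition~\ref{prop:converse}, $\bool(\E)$ is an $\mathsf{S5}$-subordination pretopos and $\E\to\RI(\bool(\E))$ is an equivalence. Lemmas~\ref{lem:BE} and~\ref{lem:q}(3) give (D1) and (D3). For $Y\in\E_{\neg\neg}$, the counit of $qk$ factors as
\begin{equation}\label{eq:counit}
k^*q^*q_*k_*Y\xrightarrow{\ k^*\varepsilon\ }k^*k_*Y\longrightarrow Y.
\end{equation}
Both $k$ and $qk\cong j$ are inclusions, so the first arrow is invertible. Every representable has the form $k_*Y$, which gives (D2).

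By Proposition~\ref{prop:morphisms}, $\bool$ is a pseudofunctor and the equivalences $\E\simeq\RI(\bool(\E))$ are pseudonatural. Now let $\E=\RI(\bB)$, with surjection $p$. The functors $p^*q_*$ and $q^*p_*$ define compatible subordinations
\[
Q_\bB\colon\bB\to\NI(\bB)\qquad\text{and}\qquad Q'_\bB\colon\NI(\bB)\to\bB.
\]
Under Proposition~\ref{prop:morphisms}, both correspond to the identity of $\E$, so they are mutually quasi-inverse. For $T\colon\bB_1\to\bB_2$, both $\NI(T)\circ Q_{\bB_1}$ and $Q_{\bB_2}\circ T$ correspond to $\RI(T)$. Thus $Q$ is a pseudonatural equivalence $1\simeq\bool\circ\RI$, on $\SubS$ and on $\DeV$.
\end{proof}

Equivalent objects of $\SubS$ may have very different underlying pretoposes. We now show that this does not happen in $\DeV$. By a \emph{structure-preserving equivalence} we mean an equivalence $\I(\B_1)\simeq\I(\B_2)$ that matches the representables and transports one comonad to the other, up to isomorphism.

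\begin{theorem}\label{thm:rigid}
$\bB$ is a de Vries pretopos iff there is a structure-preserving equivalence between $\bB$ and $\NI(\bB)$. Consequently, each compact regular topos is presented by a de Vries pretopos that is unique up to structure-preserving equivalence.
\end{theorem}

\begin{proof}
The right-to-left implication follows from Theorem~\ref{thm:equiv}. Let $\bB$ be a de Vries pretopos, let $p\colon\I(\B)\to\E=\RI(\bB)$ be its surjection, and let $k\colon\mathcal H\to\I(\B)$ be the subtopos of $\neg\neg$-sheaves.

By (D2) and \eqref{eq:kan}, $k^*\varepsilon_X$ is invertible for every $X$. As in \eqref{eq:counit}, it follows that $pk$ is an inclusion. Since there is a map $p^*p_*0\to0$, we have $p_*k_*0=p_*0=0$. By (F3) we may identify $\mathcal H$ with $\E_{\neg\neg}$ and $pk$ with $j$.

By (F3) and (F4), $\Sub(k^*b)$ is the booleanization of the frame of ideals of $\Sub_\B(b)$, which is the MacNeille completion of $\Sub_\B(b)$. By (D1), the pretopos functor $k^*\colon\B\to\mathcal H$ is therefore bijective on subobjects. Considering graphs of maps, we see that it is full and faithful, so $b\cong k_*k^*b$. Considering equivalence relations, we see that its essential image is closed under subquotients.

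We claim that this image is $\B_\E$. If $U\ll A$, then $p^*U$ is a subquotient of an object of $\B$ by \eqref{eq:waybelow}. Hence $j^*U=k^*p^*U$ lies in the image. Conversely, by (D3), each $b\in\B$ is a quotient of some $Z\le p^*A$. Since $b$ is compact, it is a quotient of $Z\wedge p^*U$ for some $U\ll A$. Thus $k^*b$ is a subquotient of $j^*U$.

We obtain an equivalence $\I(\B)\simeq\I(\B_\E)$ matching the representables. Under it, $p_*$ and $q_*$ agree on representables, since both are given there by $j_*$. By \eqref{eq:kan}, $p_*\cong q_*$. Hence the two comonads are isomorphic.
\end{proof}

Theorems~\ref{thm:equiv} and~\ref{thm:rigid} prove parts (1) and (2) of Theorem~\ref{thm:main}.

\begin{remark}
\mbox{}
\begin{enumerate}
\item The objects of $\NI(\bB)$ are round ideals that are $\neg\neg$-sheaves, in analogy with the normal round ideals of \cite{ABC22}. For such an object $I$ and $a\in\B$, we have $Q_\bB(a,I)=I(a)$.
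\item If $\Box$ is the identity, then $\NI(\bB)$ consists of the subquotients of objects of $\B$ in $\I(\B)_{\neg\neg}$. It is obtained by replacing each algebra $\Sub_\B(b)$ with its usual MacNeille completion and adding quotients.
\item Biequivalences preserve adjunctions. Hence adjoint pairs of compatible subordinations, the analogue of the functional subordinations of \cite{ABC22}, correspond to geometric morphisms with finitary direct image.
\item Under the axiom of choice, $\I(\B_\E)$ has enough points by Deligne's theorem. Since $q$ is a surjection, so does every compact regular topos.
\end{enumerate}
\end{remark}

\section{Recovering subordination algebras}\label{sec:trunc}

A finitary lex functor $F$ between toposes restricts to a preframe homomorphism $\tau F$ between their frames of subterminal objects. We write $\tau\E=\Sub(1)$. For a subordination $T$ between pretoposes, let $\tau T$ be the relation $T(a,b)\ne\varnothing$ between their subterminal objects. Put $\tau\bB=(\Sub_\B(1),\tau S)$.

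\begin{proposition}\label{prop:tau}
The operation $\tau$ maps $\SubS$, $\DeV$, and $\KRTop$ functorially to $\mathsf{SubS5^S}$, $\mathsf{DeV^S}$, and $\mathsf{KRFrm^P}$, respectively. It commutes with $\RI$ and $\bool$, and hence with $\NI$.
\end{proposition}

\begin{proof}
For $\KRTop$, see Proposition~\ref{prop:examples}(1). By (F4), $\tau\Box_T$ is a preframe homomorphism between frames of ideals. So $\tau T$ is a subordination and $\tau\Box_T=(\tau T)^{-1}[-]$. The maps $\varepsilon$ and $\delta$ show that $\tau S$ is contained in $\le$ and interpolates. If $a\le\Box b$, then (A3) for $c=1$ gives
\[
1=\Box(\neg a\vee\Box b)=\Box\neg a\vee\Box b\le\Box\neg a\vee b,
\]
so $\neg b\le\Box\neg a$. Thus $\tau\bB$ is an $\mathsf{S5}$-subordination algebra. Under (D1) and (D2) it is a de Vries algebra.

The coactions and counits show that $\tau T$ is compatible whenever $T$ is. Parallel maps between subterminal objects are equal. Hence the equalizers defining composition and $\RI(T)$ are trivial on such objects, and a subterminal coalgebra is simply an ideal $I$ with $I\subseteq\Box I$. It follows that $\tau$ preserves composition and commutes with $\RI$.

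Let $L=\tau\E$. By (F3), the subterminal objects of $\B_\E$ form $\bool L$. For $b\in\bool L$ we have $q_*b=b$ by Lemma~\ref{lem:q}(2). For $l\in L$, Lemma~\ref{lem:q}(4) gives
\[
q^*l=\{a\in\bool L\mid a\le\neg\neg u\text{ for some }u\ll l\}=\{a\in\bool L\mid a\prec l\}.
\]
Thus $\tau\bool(\E)=(\bool L,\prec)$, and $\tau\bool(F)$ is the relation $a\prec Fb$.
\end{proof}

\begin{theorem}
Up to structure-preserving bijections of objects, every object and every morphism of the three categories in Theorem~\ref{thm:ABC} lies in the image of $\tau$. Consequently, Theorem~\ref{thm:ABC} is obtained by applying $\tau$ to Theorem~\ref{thm:equiv}.
\end{theorem}

\begin{proof}
Let $(B,S)$ be an $\mathsf{S5}$-subordination algebra. The topos of sheaves on the frame of ideals of $B$ is $\I(\B)$, where $\B$ is the boolean pretopos of finite coproducts of elements of $B$. By \cite[Thm.~3.4]{ABC22}, $L=\RI(B,S)$ is a compact regular subframe of the frame of ideals, and $I\prec J$ in $L$ iff $I\subseteq{\downarrow}b\subseteq J$ for some $b\in B$. Hence the induced surjection $p\colon\I(\B)\to\Sh(L)$ is approximating. Proposition~\ref{prop:converse} yields an object $\bB$ with $\RI(\bB)\simeq\Sh(L)$. On ideals, $p^*p_*$ gives the largest round subideal, which is $S^{-1}[I]$. Thus $\tau\bB=(B,S)$.

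Every compact regular frame $L$ is $\tau\Sh(L)$. By Theorem~\ref{thm:equiv} and Proposition~\ref{prop:tau}, it is isomorphic to the frame of round ideals of $\tau\bool(\Sh(L))$. Moreover, every de Vries algebra is of the form $\bool L$ \cite{Bez12}, and hence is $\tau\bool(\Sh(L))$.

Now let $h\colon L_2\to L_1$ be a preframe homomorphism, where $L_i=\RI(B_i,S_i)$. For $a\in B_1$, the set
\[
\Phi_a=\{b\in B_2\mid a\in h(S_2^{-1}[b])\}
\]
is a filter. For $X\in\I(\B_2)$, let $GX\in\I(\B_1)$ be the sheafification of the presheaf $a\mapsto\colim_{b\in\Phi_a}X(b)$ on $B_1$. The colimits are filtered, so $G$ is finitary and lex by (F4). It sends an ideal $I$ to $h(S_2^{-1}[I])$. Therefore $F=p_{1*}Gp_2^*$ is a finitary lex functor with $\tau F=h$.

If $h=\RI(T)$ for a compatible subordination relation $T$, then $p_1^*Fp_{2*}$ restricts to $T$, because $T^{-1}[S_2^{-1}[b]]=T^{-1}[b]$. For de Vries algebras the same argument applies with $q_i$ in place of $p_i$.

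Finally, $\tau$ sends invertible $2$-cells to equalities. The pseudonatural equivalences of Theorem~\ref{thm:equiv} thus restrict to natural isomorphisms. Their components are the relation $a\in I$ and the map $l\mapsto\{a\in\bool L\mid a\prec l\}$, which are those of \cite{ABC22}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
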